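# A short proof of output cooperation in networks with dynamic edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang, Li and Hill proved that a decentralized low-gain controller makes the flows in a network of passive nodes and strictly passive dynamic edges track prescribed references. We prove their theorem, under the same hypotheses, by examining the sign of one quadratic form on eigenvectors. The proof uses no regulator equations, no auxiliary network and no closed-loop Lyapunov function. The argument also gives their synchronization and master–slave theorems. One further estimate gives an explicit admissible range of gains, a question they left open.

## 1. Previous work and what is new

The main result of Xiang, Li and Hill [1] is their output cooperation theorem (Theorem 5 in the arXiv version). Theirs is the only proof I know. It combines five ingredients:

1. A cited internal model lemma (their Lemma 1).
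2. The construction of a block-diagonal Lyapunov matrix for a perturbed interconnection (their Lemma 2).
3. A theorem on an auxiliary network of ideal nodes, proved with disagreement coordinates and LaSalle's principle (their Theorem 4).
4. Two families of regulator equations, which define three families of error variables.
5. A second Lyapunov–LaSalle argument for those variables, carried over from their Theorem 3.

Related results address different settings. Bürger and De Persis [2] design the edge dynamics, and Kim and De Persis [3] synchronize identical nodes. The regulator theorems in [4, 5] assume a passive plant. Here the channel from a node's reference to its output is not passive, as [1] points out.

**What is new.** Section 3 replaces all five ingredients with two elementary facts, both proved here, and three steps:

- Any nondecaying mode, apart from the common motion of the nodes, must send positive power into the edges.
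- A limit of such modes as the gain tends to zero cannot do so. Hence there are none at small gain.
- Applying a differential operator that annihilates the references turns this stability statement into tracking.

Sections 4 and 5 give the companion theorems and the explicit gain bound. The main proof does not use them.

**Borrowed ideas.** Annihilating the references is the classical "error space" device of servomechanism theory [6, 7]. The eigenvector test ending Step 1 is in the style of Hautus [8]. Viewing a low-gain loop as a perturbation of the zero-gain loop goes back to Davison's tuning regulators [9]. No theorem from these works is assumed.

## 2. The theorem

### The closed loop

Let $H=(h_{ij})$ be the incidence matrix of a graph with $N$ nodes. Each column has one entry $+1$, one entry $-1$, and zeros elsewhere. We index nodes by $i$ and edges by $j$. The closed loop of [1] is

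$$
\begin{aligned}
&\text{node:} && \dot x_i=A_ix_i+D_iv_i+R_ir_i, && y_i=C_ix_i,\\
&\text{edge:} && \dot z_j=E_jz_j+F_ja_j, && w_j=G_jz_j,\\
&\text{generator:} && \dot\eta_i=J\eta_i+\epsilon B(v_i-\bar v_i), && r_i=Q\eta_i,\\
&\text{coupling:} && a_j=\textstyle\sum_i h_{ij}y_i, && v_i=-\textstyle\sum_j h_{ij}w_j.
\end{aligned}
\tag{1}
$$

All matrices are real, and $y_i,v_i,r_i,a_j,w_j\in\mathbb R^p$. The references are $\bar v_i=Q_v\nu_i$, where $\dot\nu_i=S\nu_i$.

The node equation includes the local feedback. Thus $x_i$ consists of the plant state and a controller state $\zeta_i$, and the latter obeys

$$
\dot\zeta_i=\Phi_i\zeta_i+\Psi_i(y_i-r_i). \tag{2}
$$

In the notation of [1], our $x_i,A_i,D_i,C_i$ are $\hat x_i,\hat A_i,\hat D_i,\hat C_i$. Our $\eta_i,J,B,Q,S,\Phi_i,\Psi_i$ are $\bar\eta_i,G_S,G_B,G_Q,S_\eta,G_{1i},G_{2i}$, and $R_i=\left[\begin{smallmatrix}0\\-G_{2i}\end{smallmatrix}\right]$.

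### Definitions

Let $m$ be the characteristic polynomial of $S$. Write $\partial=d/dt$ and $\langle u,u'\rangle=\operatorname{Re}(u^*u')$. A signal without a subscript denotes the stacked vector.

A triple $(A,D,C)$ is **passive** if there is a symmetric $P>0$ with

$$
PD=C^T,\qquad W:=-\tfrac12(PA+A^TP)\ge0.
$$

It is **strictly passive** if moreover $W>0$. These are the forms in which [1] uses passivity and strict positive realness; see the proof of its Theorem 2.

A pair $(\Phi,\Psi)$ is an **internal model** if, after a linear change of state, the system $\dot\xi=\Phi\xi+\Psi e$ contains for each $k=1,\dots,p$ a controllable subsystem

$$
\dot\xi_k=\alpha_k\xi_k+\beta_ke_k
$$

whose characteristic polynomial is divisible by $m$. This is the $p$-copy internal model of [1, Definition 1].

### Hypotheses

- **(H1)** The eigenvalues of $S$ are simple and lie on the imaginary axis.
- **(H2)** The graph is connected. Each $(E_j,F_j,G_j)$ is strictly passive, and $F_j$ is injective.
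- **(H3)** Each $A_i$ is Hurwitz, $(A_i,D_i,C_i)$ is passive, and $(\Phi_i,\Psi_i)$ is an internal model.
- **(H4)** $J=I_p\otimes S$ and $B=\operatorname{diag}(b_1,\dots,b_p)$, where the $b_k$ are columns. The pair $(J,B)$ is controllable and $(J,B,Q)$ is passive.
- **(H5)** $\sum_i\nu_i=0$.

Each is part of assumptions A1–A6 of [1] or of the specification of its controller. In particular, controllability of $(J,B)$ is stipulated in Section 4 of [1], directly after the controller equations. By (H4), $m(J)=0$ and $(J,B)$ is an internal model.

**Theorem 1** ([1, Theorem 5]). *Assume (H1)–(H5). There is $\epsilon^*>0$ such that, for $0<\epsilon<\epsilon^*$, every solution of (1) is bounded and satisfies*

$$
v_i-\bar v_i\to0,\qquad y_i-r_i\to0,\qquad \sum_i y_i(t)-Qe^{Jt}\sum_i\eta_i(0)\to0.
$$

*The convergence is exponential.*

## 3. Proof

### Two facts

**Fact A.** *Let $(A,D,C)$ be passive. If complex vectors satisfy $s\xi=A\xi+Du$ with $\operatorname{Re}s\ge0$, then $\langle u,C\xi\rangle\ge\xi^*W\xi\ge0$.*

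*Proof.* Multiply by $\xi^*P$ and take real parts. This gives $\langle u,C\xi\rangle=(\operatorname{Re}s)\,\xi^*P\xi+\xi^*W\xi$. ∎

**Fact B.** *For an internal model $(\Phi,\Psi)$, there is a polynomial matrix $L$ such that all smooth solutions of $\dot\xi=\Phi\xi+\Psi e$ satisfy $e=L(\partial)\,m(\partial)\xi$.*

*Proof.* Put the $k$th subsystem in controllable canonical form. Its first coordinate $\theta_k$ is a linear function of $\xi$ and satisfies $\chi_k(\partial)\theta_k=e_k$, where $\chi_k$ is the characteristic polynomial of $\alpha_k$. By definition, $m$ divides $\chi_k$. ∎

### Bad modes

Put $X=(x,z,\eta)$, and write (1) with $\bar v=0$ as $\dot X=M_\epsilon X$. The vectors $y,v,r,a,w$ are linear functions of $X$ that do not depend on $\epsilon$. Since $\sum_i v_i=0$, the complex subspace

$$
V=\Big\{X:\ \sum_i\eta_i=0\Big\}
$$

is invariant under $M_\epsilon$.

A **bad mode** at gain $\epsilon\ge0$ is a unit vector $X\in V$ with $M_\epsilon X=sX$ and $\operatorname{Re}s\ge0$. Every bad mode has the following property:

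$$
\text{if }\eta\neq0\text{ and }J\eta_i=s\eta_i\text{ for all }i,\text{ then }y=r. \tag{3}
$$

Indeed, $m(J)=0$ then forces $m(s)=0$. Fact B, applied to (2) along the solution $e^{st}X$, gives $y_i-r_i=L_i(s)m(s)\zeta_i=0$.

### Step 1. Every bad mode has $\langle v,y\rangle<0$

The coupling equations and Fact A for the edges give

$$
-\langle v,y\rangle=\sum_j\langle a_j,w_j\rangle\ \ge\ \sum_j z_j^*W_jz_j, \tag{4}
$$

where each $W_j>0$. So it suffices to show that $z\neq0$.

Suppose $z=0$. Then $v=0$, so $J\eta_i=s\eta_i$ for all $i$. If $\eta=0$, then $A_ix_i=sx_i$, and so $x=0$ because the $A_i$ are Hurwitz. This contradicts $X\neq0$. Hence $\eta\ne0$, and $y=r$ by (3).

The edge equations give $F_ja_j=0$, so $a=0$. By connectedness, all the $y_i$ are equal. The vectors $r_i=Q\eta_i$ are therefore equal. They sum to zero because $X\in V$, so $Q\eta_i=0$ for all $i$.

Let $P,W$ be the passivity matrices of the generator. Fact A with $u=0$ gives $\eta_i^*W\eta_i=0$. Since $W\ge0$, we get $W\eta_i=0$, that is, $J^TP\eta_i=-sP\eta_i$. Thus

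$$
B^T(J^T)^kP\eta_i=(-s)^kQ\eta_i=0\qquad(k=0,1,2,\dots).
$$

Controllability gives $P\eta_i=0$ for all $i$, which contradicts $\eta\ne0$.

### Step 2. There are no bad modes for small $\epsilon>0$

Suppose there are bad modes $X_n$, with eigenvalues $s_n$, at positive gains $\epsilon_n\to0$. Apply Fact A to the generators, whose inputs are $\epsilon_nv_i$. Summing over $i$ and dividing by $\epsilon_n$ shows that each $X_n$ satisfies

$$
\langle v,r\rangle\ge0. \tag{5}
$$

The $X_n$ are unit vectors, and $|s_n|\le\|M_{\epsilon_n}\|$ is bounded. A subsequence therefore converges to a bad mode at gain $0$. This limit still satisfies (5), and its generator equations read $J\eta_i=s\eta_i$.

- If $\eta\neq0$, then $y=r$ by (3), so $\langle v,y\rangle\ge0$ by (5).
- If $\eta=0$, then $r=0$, so $\langle v,y\rangle\ge0$ by Fact A for the nodes.

Both cases contradict Step 1. Hence there is $\epsilon^*>0$ such that the restriction of $M_\epsilon$ to $V$ is Hurwitz for $0<\epsilon<\epsilon^*$.

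### Step 3. Tracking

Fix such an $\epsilon$ and any solution $X(t)$ of (1). Put $Y=m(\partial)X$. By Cayley–Hamilton, $m(\partial)\bar v=0$, so $\dot Y=M_\epsilon Y$.

Since $\sum_i v_i=\sum_i\bar v_i=0$, summing the generator equations gives

$$
\sum_i\eta_i(t)=e^{Jt}\sum_i\eta_i(0). \tag{6}
$$

The operator $m(\partial)$ annihilates (6), so $Y(t)\in V$. By Step 2, $Y$ and each of its derivatives $M_\epsilon^kY$ decay exponentially.

Apply Fact B to the generator equation and to (2). It expresses $\epsilon(v_i-\bar v_i)$ and $y_i-r_i$ as fixed linear combinations of the entries of $Y$ and its derivatives. Both therefore decay exponentially. Summing $y_i-r_i$ over $i$ and using (6) gives the third limit.

Finally, by (H1), every solution of $m(\partial)f=0$ is bounded. Since $m(\partial)X=Y$ is integrable on $[0,\infty)$, variation of constants shows that $X$ is bounded. ∎

## 4. The companion theorems

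Steps 1 and 2 use only three properties of the generator: passivity, controllability and $m(J)=0$.

**Corollary 2** (master–slave cooperation, [1, Theorem 6]). *Assume (H1)–(H4), and let $0\le l<N$. For $i>l$, remove the generator and let $r_i$ be any signal with $m(\partial)r_i=0$. Then, for all sufficiently small $\epsilon>0$, we have $v_i-\bar v_i\to0$ for $i\le l$ and $y_i-r_i\to0$ for all $i$, exponentially.*

*Proof.* Now $\eta=(\eta_1,\dots,\eta_l)$. Let $V$ be the whole complex state space, and define $M_\epsilon$ by setting all external signals to zero. A bad mode then has $r_i=0$ for $i>l$.

In Step 1, the $r_i$ vanish because they are equal and $r_N=0$. Step 2 is unchanged. In Step 3, $m(\partial)$ annihilates all external signals and $Y\in V$ is automatic, so (6) is not needed. ∎

For $l=0$, Step 1 ends at the case $\eta=0$, before connectedness is used. This also proves the decentralized tracking theorem [1, Theorem 2].

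**Corollary 3** (synchronization, [1, Theorem 3]). *Assume (H1)–(H3). Take $\bar v=0$ and $J=S$, with $(S,B,Q)$ passive but not necessarily controllable. Then, for all sufficiently small $\epsilon>0$,*

$$
y_i(t)-Q\eta^0(t)\to0,\qquad\text{where}\quad\eta^0(t)=e^{St}\frac1N\sum_k\eta_k(0).
$$

*Proof.* Choose generator coordinates with $P=I$, so that $Q=B^T$. The matrix $S+S^T\le0$ has trace zero, so $S$ is skew-symmetric. The orthogonal complement of the controllable subspace is therefore $S$-invariant and is annihilated by $Q$. Components of $\eta_i$ in this complement affect neither $y$ nor $Q\eta^0$, so we delete them. Steps 1 and 2 now apply.

Put $r^0=Q\eta^0$ and

$$
x_i^0(t)=\int_0^\infty e^{A_i\tau}R_i\,r^0(t-\tau)\,d\tau.
$$

This solves the node equation with $v_i=0$ and $r_i=r^0$. Since $m(\partial)x_i^0=0$, Fact B gives $C_ix_i^0=r^0$ for every $i$. Hence $X^0=(x^0,0,(\eta^0,\dots,\eta^0))$ solves (1). The difference $X-X^0$ starts in $V$, so it decays exponentially. ∎

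## 5. An explicit range of gains

The conclusion of [1] asks for a bound on the admissible gain. We obtain one by replacing Step 2 with an estimate.

For each edge, choose $\rho_j>0$ with $W_j\ge\rho_jG_j^TG_j$. For a resistor–inductor line, one can take $\rho_j$ to be its resistance. Put

$$
\kappa_i=\sum_{j\sim i}\rho_j^{-1},
$$

where the sum runs over the edges incident to node $i$. For each node, put

$$
T_i(s)=C_i(sI-A_i)^{-1}R_i,\qquad \Gamma_i(s)=(T_i(s)-I)\,Q\,(sI-J)^{-1}.
$$

Let $\lambda$ be a root of $m$, and let $c\in\mathbb C^p$. The functions $r_i=e^{\lambda t}c$ and $x_i=e^{\lambda t}(\lambda I-A_i)^{-1}R_ic$ solve the node equation with $v_i=0$. Fact B gives $y_i=r_i$, so $T_i(\lambda)=I$.

The poles of $(sI-J)^{-1}$ are simple and are roots of $m$, so they cancel in $\Gamma_i$. Thus $\Gamma_i$ is strictly proper and has no poles in $\operatorname{Re}s\ge0$. Consequently

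$$
\gamma_i=\sup_{\operatorname{Re}s\ge0}\|\Gamma_i(s)B\|<\infty.
$$

**Theorem 4.** *Assume (H1)–(H5). The conclusions of Theorem 1 hold for every $\epsilon>0$ such that $2\epsilon\gamma_i\kappa_i<1$ at each node $i$.*

The condition at node $i$ involves only that node, its controller and its incident edges.

*Proof.* By Step 3, it suffices to exclude bad modes. Suppose one exists. The identity $\Gamma_i(s)(sI-J)=(T_i(s)-I)Q$ holds throughout $\operatorname{Re}s\ge0$ by continuity. Since $(sI-J)\eta_i=\epsilon Bv_i$, the node equation gives

$$
y_i=C_i(sI-A_i)^{-1}D_iv_i+r_i+\epsilon\,\Gamma_i(s)Bv_i.
$$

By Fact A for the node and for the generator, each of the first two terms has nonnegative inner product with $v_i$. Hence $-\langle v_i,y_i\rangle\le\epsilon\gamma_i|v_i|^2$.

Cauchy–Schwarz gives $|v_i|^2\le\kappa_i\sum_{j\sim i}\rho_j|w_j|^2$. Put $\delta=2\epsilon\max_i\gamma_i\kappa_i<1$. Each edge has two ends, so summing over $i$ and using (4) yields

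$$
-\langle v,y\rangle\ \le\ \delta\sum_j\rho_j|w_j|^2\ \le\ \delta\,\big(-\langle v,y\rangle\big).
$$

This is impossible, because $-\langle v,y\rangle>0$ by Step 1. ∎

The final summation follows the weak-coupling estimate of Proskurnikov and Mazo for static edges [10, Theorem 6 and Corollary 19]. The bound is sufficient, and I do not claim that it is sharp.
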